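\documentclass[11pt,leqno]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\small

\title{\bf A short proof of online balancing\\ for vectors with small coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
Let $v_1,\ldots,v_T$ be a fixed sequence in the Euclidean unit ball of $\R^m$ whose coordinates are at most $d^{-1/2}$ in absolute value.
Hmadi proved that such a sequence can be signed online with constant prefix discrepancy, except with probability
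$$ CT\exp\!\left[-\frac{cd}{\ln^2(ed)}\right]. $$
We give a short, self-contained proof of this theorem.
In place of an implicitly defined, compactly supported invariant law, we use the density on the whole line with potential $\sum_{|\ell|\ls\ln(ed)}e^{\ell y-|\ell|}$.
Its curvature is bounded by comparing coefficients.
The signs are read from a table with six rows.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In online vector balancing, an algorithm receives $v_1,\ldots,v_T\in\R^m$ one at a time and attaches a sign $\varepsilon_t\in\{-1,1\}$ to each vector as it arrives.
The sequence is fixed, which means that it does not depend on the random choices of the algorithm.
The quantity to be kept small is the prefix discrepancy
$$ \max_{k\ls T}\norm{\sum_{t=1}^k\varepsilon_tv_t}_\infty. $$

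Suppose that $\norm{v_t}_2\ls1$ for all $t$.
If the whole sequence is known, the final sum can be made bounded by an absolute constant.
This was the Koml\'os conjecture, recently proved by Guo, Fang and Lu; see Karingula and Lovett~\cite{KL} for an elementary proof and references.
Online, the self-balancing walk of Alweiss, Liu and Sawhney~\cite{ALS} has prefix discrepancy $O(\ln(mT))$.
The optimal order is $\sqrt{\ln T}$, by a theorem of Kulkarni, Reis and Rothvoss~\cite{KRR}, and Aden-Ali~\cite{AdenAli} attained it in linear time by coupling three Gaussian Metropolis walks.

A constant online bound becomes possible when the coordinates are small.
Altschuler and Tikhomirov~\cite{AT} obtained one for vectors with at most $d$ nonzero coordinates, each of size at most $d^{-1/2}$.
Their failure probability is $C_\eta T\exp[-c_\eta d/\ln^{2+\eta}(ed)]$, where $\eta>0$ is arbitrary and the discrepancy bound depends on $\eta$.
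Hmadi~\cite[Theorem~1.1]{Hmadi} removed both the sparsity assumption and the parameter $\eta$.
The purpose of this note is to give a simpler proof of that result, which we now state.

\begin{theorem}[Hmadi]\label{thm:main}
The following holds for some absolute constants $L,C,c>0$.
Given $d\gr1$, one can find a randomized online algorithm which, for all $m,T\gr1$ and all fixed $v_1,\ldots,v_T\in\R^m$ with $\norm{v_t}_2\ls1$ and $\norm{v_t}_\infty\ls d^{-1/2}$, chooses signs satisfying
\begin{equation}\label{eq:main}
\Pp\left\{\max_{k\ls T}\norm{\sum_{t=1}^k\varepsilon_tv_t}_\infty>6L\right\}
\ls CT\exp\!\left[-\frac{cd}{\ln^2(ed)}\right].
\end{equation}
The left-hand side is at most $\varepsilon\in(0,1)$ whenever
\begin{equation}\label{eq:threshold}
d\gr C\ln\frac{3T}{\varepsilon}\left[\ln\left(e+\ln\frac{3T}{\varepsilon}\right)\right]^2,
\end{equation}
and it is at most $T^{-c}$ whenever $d\gr C(\ln T)[\ln\ln(e^eT)]^2$.
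\end{theorem}

Our proof gives $c=1/6$.
The algorithm does not need to know $T$ and, as in~\cite{Hmadi}, it samples and computes with real numbers exactly.
The nonuniform estimate, the lower bounds and the geometric extension in~\cite{Hmadi} are separate results and are not treated here.

We keep the scheme of three coupled Metropolis walks, which is due to Aden-Ali~\cite{AdenAli}.
It was preceded by the stationary walks of Liu, Sah and Sawhney~\cite{LSS} and of Smirnov and Vershynin~\cite{SV}.
Its use with non-Gaussian product densities, the notion of a balanced point, and the idea of proving balance by bounding the curvature of a potential in terms of the potential itself are from~\cite{AT}.
The idea of letting the potential depend on $d$ is from~\cite{Hmadi}.

In~\cite{AT,Hmadi} the invariant law is supported in a cube, so its potential must blow up at the boundary.
The construction in~\cite[Lemmas~3.1--3.3]{Hmadi} mollifies a curvature profile with three regimes and defines the potential from it by an implicit equation.
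It then needs a first-exit argument for second differences, three tail estimates, and a concentration inequality proved by truncation.
The analysis in the current version of~\cite{AT}, which gives the weaker result above, also needs a boundary estimate and a truncation.

We avoid these steps by giving up compact support.
Our potential is a geometric series cut off after about $\ln d$ terms on each side:
$$ \varphi(y)=\sum_{\ell=-n}^{n}e^{\ell y-|\ell|},\qquad n=\lfloor\ln(ed)\rfloor. $$
A comparison of coefficients gives $\varphi''\ls2\varphi^3$ and $\varphi''\ls n^2\varphi$.
These bounds correspond to the first two regimes of Hmadi's profile.
Here they hold on the whole line, so Chernoff's bound applies directly.
The walks are no longer confined to a cube, but $\varphi\gr d$ outside $[-2,2]$.
We can therefore finish with a union bound, as is done for the Gaussian law in~\cite{AdenAli}.

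A second simplification concerns the coupling lemma~\cite[Lemma~6]{AdenAli}, which both \cite{AT} and~\cite{Hmadi} quote.
We perform the Metropolis acceptance tests before choosing the moves.
The coupling then has no real parameters, and it can be written down as a small table.
No result from the papers cited above is assumed in what follows.

Section~\ref{sec:auxiliary} gives the table and the algorithm for an arbitrary positive density.
Section~\ref{sec:proof} estimates the potential $\varphi$ and proves Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and the coupled walks}\label{sec:auxiliary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The $i$-th coordinate of $x\in\R^m$ is denoted by $x(i)$.
In this section $f$ is any everywhere positive probability density on $\R^m$, and $X$ is a random vector with density $f$.
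A point $x$ is \emph{$v$-balanced} if
$$ f(x+v)+f(x-v)\gr f(x). $$
This is equivalent to the definition in~\cite[Section~2]{AT}.

The first lemma takes the place of Aden-Ali's coupling.

\begin{lemma}\label{lem:table}
For any $N_1,N_2,N_3\subseteq\{-1,1\}$ there is a table with six rows and three columns whose $j$-th column contains each element of $N_j$ exactly twice, and zeros elsewhere.
If no $N_j$ is empty, the table can be chosen so that every row has sum $\pm1$.
\end{lemma}

\begin{proof}
Only the second claim needs proof.
Order the sets so that the first $r$ of them, $0\ls r\ls3$, equal $\{-1,1\}$ and the others are singletons.
Pick $a\in N_2$ and $b\in N_3$, and start with the first $r$ of the rows
$$ (-a,\,a,\,b),\qquad (a,\,-a,\,b),\qquad (a,\,-a,\,-b). $$
These $r$ rows have sums $\pm1$, and in column $j$ they use only elements of $N_j$, each at most twice.
Of the $2(3+r)$ required nonzero entries, $6-r$ remain.
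Put each of them in a row of its own.
\end{proof}

Fix such a table for every triple of sets.
The next proposition is the reduction of~\cite{AdenAli,AT}, carried out with these tables.

\begin{proposition}\label{prop:walks}
There is a randomized online algorithm, depending only on $f$, which for any fixed $v_1,\ldots,v_T$ produces signs $\varepsilon_t$ and random vectors $X_t^1,X_t^2,X_t^3$ $(0\ls t\ls T)$, each with density $f$, such that
\begin{equation}\label{eq:telescope}
\sum_{t=1}^k\varepsilon_tv_t=\sum_{j=1}^3\bigl(X_k^j-X_0^j\bigr)\qquad\hbox{for all }k\ls T,
\end{equation}
except on an event of probability at most $3\sum_{t=1}^T\Pp\{X\hbox{ is not }v_t\hbox{-balanced}\}$.
\end{proposition}

\begin{proof}
Sample $X_0^1,X_0^2,X_0^3$ from $f$.
When $v=v_t$ arrives, write $x_j=X_{t-1}^j$, draw a fresh uniform $u\in[0,1]$, and define $N_j\subseteq\{-1,1\}$ by
\begin{equation}\label{eq:tests}
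1\in N_j\iff f(x_j+v)\gr uf(x_j),\qquad
-1\in N_j\iff f(x_j-v)\gr(1-u)f(x_j).
\end{equation}
Choose a uniformly random row $(\delta_1,\delta_2,\delta_3)$ of the table for $N_1,N_2,N_3$, and set $X_t^j=x_j+\delta_jv$.
Output $\varepsilon_t=\delta_1+\delta_2+\delta_3$ if this number is a sign, and $\varepsilon_t=1$ otherwise.

Each element of $N_j$ fills one third of its column.
Hence, given the past, $\delta_j=\pm1$ with probability $p_\pm(x_j)$, where $p_\pm(x)=\frac13\min\{1,f(x\pm v)/f(x)\}$.
These functions satisfy $f(x\mp v)p_\pm(x\mp v)=f(x)p_\mp(x)$.
So if $X_{t-1}^j$ has density $f$, then $X_t^j$ has density
$$ f(x)\bigl(1-p_+(x)-p_-(x)\bigr)+f(x-v)p_+(x-v)+f(x+v)p_-(x+v)=f(x). $$
By induction, every $X_t^j$ has density $f$.

A union bound now shows that, outside an event of the stated probability, $X_{t-1}^j$ is $v_t$-balanced for all $t$ and $j$.
At a balanced point the two tests in \eqref{eq:tests} cannot both fail, as one sees by adding them.
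Thus no $N_j$ is ever empty, $\varepsilon_t=\delta_1+\delta_2+\delta_3$ at every step, and summation over $t$ gives \eqref{eq:telescope}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the theorem}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $d\gr1$ and put
$$ n:=\lfloor\ln(ed)\rfloor,\qquad \lambda:=\frac{d}{2n^2},\qquad
\varphi(y):=\sum_{\ell=-n}^{n}e^{\ell y-|\ell|}\quad(y\in\R). $$
Note that $1\ls n\ls2\sqrt d$ and $e^n\gr d$.
Also $\varphi\gr1$ and $\varphi(y)\gr e^{|y|-1}\gr|y|$, so $Z:=\int_\R e^{-\varphi}$ is finite.
Let $Y$ be a random variable with density $e^{-\varphi}/Z$.

\begin{lemma}\label{lem:potential}
There is an absolute constant $M\gr1$ such that, for all $y\in\R$ and $|h|\ls1/n$,
\begin{gather}
0\ls\varphi''(y)\ls\min\{n^2\varphi(y),\,2\varphi(y)^3\},\label{eq:curvature}\\
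\varphi(y+h)+\varphi(y-h)-2\varphi(y)\ls2h^2\varphi''(y),\label{eq:difference}\\
\E\bigl[\varphi(Y)^3e^{\varphi(Y)/2}\bigr]\ls M.\label{eq:moment}
\end{gather}
\end{lemma}

\begin{proof}
We have $\varphi''(y)=\sum_{|\ell|\ls n}\ell^2e^{\ell y-|\ell|}$, which lies between $0$ and $n^2\varphi(y)$.
In the expansion of $\varphi(y)^3$ all terms are positive, and every ordered triple of integers between $0$ and $\ell$ with sum $\ell$ contributes $e^{\ell y-|\ell|}$.
There are $\binom{|\ell|+2}{2}\gr\ell^2/2$ such triples, and \eqref{eq:curvature} follows.

Taking the second difference multiplies the $\ell$-th term of $\varphi$ by $e^{\ell h}+e^{-\ell h}-2$.
This factor is at most $2\ell^2h^2$ because $|\ell h|\ls1$, which proves \eqref{eq:difference}.

On $[-\frac12,\frac12]$ we have $\varphi\ls\sum_{\ell\in\mathbb Z}e^{-|\ell|/2}<5$, so $Z\gr e^{-5}$.
Since $\varphi(y)\gr|y|$,
$$ \E\bigl[\varphi(Y)^3e^{\varphi(Y)/2}\bigr]
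=\frac1Z\int_\R\varphi^3e^{-\varphi/2}
\ls e^5\Bigl(\sup_{s\gr0}s^3e^{-s/4}\Bigr)\int_\R e^{-|y|/4}\,dy. $$
We take $M$ to be the right-hand side.
\end{proof}

Put $K:=3\sqrt M$ and $X:=K(Y_1,\ldots,Y_m)$, where the $Y_i$ are independent copies of $Y$.
From now on $f$ is the density of $X$, so $f(x)$ is proportional to $\exp[-\sum_i\varphi(x(i)/K)]$.

\begin{proposition}\label{prop:balance}
If $\norm v_2\ls1$ and $\norm v_\infty\ls d^{-1/2}$, then $\Pp\{X\hbox{ is not }v\hbox{-balanced}\}\ls e^{-\lambda}$.
\end{proposition}

\begin{proof}
Let $W:=\sum_iv(i)^2\varphi''(Y_i)$.
Since $|v(i)|/K\ls1/(2\sqrt d)\ls1/n$, the arithmetic--geometric mean inequality and \eqref{eq:difference} give
$$ \frac{f(X+v)+f(X-v)}{f(X)}\gr\frac{2\sqrt{f(X+v)f(X-v)}}{f(X)}\gr2e^{-W/K^2}. $$
As $2e^{-1/3}>1$, the point $X$ is $v$-balanced whenever $W\ls3M$.

Write $\lambda W=\sum_is_i$, where $s_i:=\lambda v(i)^2\varphi''(Y_i)\gr0$.
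Because $\lambda v(i)^2\ls1/(2n^2)$, the two bounds in \eqref{eq:curvature} give $s_i\ls\varphi(Y_i)/2$ and $s_i\ls2\lambda v(i)^2\varphi(Y_i)^3$.
By the inequality $e^s\ls1+se^s$ and \eqref{eq:moment},
$$ \E e^{s_i}\ls1+2\lambda v(i)^2\,\E\bigl[\varphi(Y)^3e^{\varphi(Y)/2}\bigr]\ls e^{2M\lambda v(i)^2}. $$
The $s_i$ are independent and $\norm v_2\ls1$, so $\E e^{\lambda W}\ls e^{2M\lambda}$.
Markov's inequality yields $\Pp\{W>3M\}\ls e^{-M\lambda}\ls e^{-\lambda}$.
\end{proof}

It remains to bound the coordinates of the walks.
The dimension is removed from the union bound by a standard count of the coordinates that matter, recorded for instance in~\cite[Section~1]{KL}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Proposition~\ref{prop:walks} with the density $f$, and put $L:=2K$.
If $|y|>2$, then $\varphi(y)\gr e^{n(|y|-1)}\gr d\gr2\lambda$.
Hence \eqref{eq:moment} and Markov's inequality give, for all $t,j,i$,
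\begin{equation}\label{eq:tail}
\Pp\{|X_t^j(i)|>L\}=\Pp\{|Y|>2\}\ls Me^{-\lambda}.
\end{equation}

Let $I:=\{i:\sum_t|v_t(i)|>1\}$; this deterministic set is used only in the analysis.
In a coordinate outside $I$, every prefix sum has absolute value at most $1\ls6L$, whatever the signs.
By the Cauchy--Schwarz inequality,
$$ |I|\ls\sum_{i=1}^m\Bigl(\sum_{t=1}^T|v_t(i)|\Bigr)^2\ls T\sum_{t=1}^T\norm{v_t}_2^2\ls T^2. $$
The prefix discrepancy is at most $6L$ if \eqref{eq:telescope} holds and $|X_t^j(i)|\ls L$ for all $0\ls t\ls T$, $j\ls3$ and $i\in I$.
By Propositions~\ref{prop:walks} and~\ref{prop:balance} and by \eqref{eq:tail}, the probability $p$ on the left of \eqref{eq:main} therefore satisfies
$$ p\ls3Te^{-\lambda}+3(T+1)T^2Me^{-\lambda}\ls9MT^3e^{-\lambda}. $$
Since $p\ls1$, we may take cube roots.
With $C_0:=(9M)^{1/3}$ we obtain
$$ p\ls p^{1/3}\ls C_0T\exp\!\left[-\frac{d}{6\ln^2(ed)}\right], $$
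which is \eqref{eq:main}.

For the two remaining assertions put $H:=\ln(3T/\varepsilon)>1$ and $B:=6(1+\ln C_0)$.
If $p>\varepsilon$, the last display forces $d<BH\ln^2(ed)$.
As $\ln^2(ed)\ls16\sqrt d$, this gives $d<(16BH)^2$, so $\ln(ed)=O(\ln(e+H))$ and hence $d=O(H\ln^2(e+H))$.
This contradicts \eqref{eq:threshold} when $C$ is a large enough absolute constant.
The final assertion is trivial for $T=1$.
For $T\gr2$ it follows by taking $\varepsilon=T^{-1/6}$, for which $H=O(\ln T)$, and enlarging $C$.
\end{proof}

\bigskip

\noindent {\bf Keywords:} online discrepancy, prefix sums, Metropolis walk, coupling.

\smallskip

\noindent {\bf 2020 Mathematics Subject Classification:} Primary 11K38; Secondary 60J05, 68W27.

\end{document}
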